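\documentclass[11pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The $B-L$ Scotogenic Dirac Models at Any Loop Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\ell\geq2$ we construct a gauged $U(1)_{B-L}$ scotogenic model in which Dirac neutrino masses first appear at $\ell$ loops. The intermediate fermions are chiral, obtain their masses from one scalar $\sigma$, and cancel the anomalies in each generation. All three neutrinos are massive and no symmetry is imposed by hand. Anomaly cancellation forces $Q_\sigma+Q_\chi=6/(2\ell+1)$, where $\chi$ is an inert singlet. The loop order then fixes the residual symmetry that stabilizes dark matter: it is $Z_N$ with $N=(2\ell+1)/\gcd(3,2\ell+1)$ whenever the denominator of $Q_\sigma$ is prime to $N$. We also derive a congruence that is necessary and sufficient for given $Z_N$ charges of the intermediate fermions to descend from $B-L$. With three identical generations it requires at least six Dirac singlets, and with six the smallest possible group is $Z_5$. The two-loop $Z_5$ model contains one inert doublet and one inert singlet, and it is the only two-loop model of this size. Some of its phenomenology is outlined.
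\end{abstract}

\maketitle

\section{Introduction}

Neither neutrino masses nor dark matter (DM) can be explained in the standard model (SM). Scotogenic models \cite{Ma} connect the two by letting DM run in the loop that generates the neutrino mass. DM is kept stable by a discrete symmetry, which is best understood as the remnant of a gauge symmetry \cite{KW}. For Majorana neutrinos, gauged $U(1)_{B-L}$ models in which the anomalies restrict the intermediate fermions were given in Refs.~\cite{KMS,HTT}. Reference~\cite{HTT} reaches three loops, with the residual $Z_N$ selected by a term $\chi^N\sigma$ in the scalar interactions.

Neutrinos may equally be Dirac fermions, and scotogenic Dirac masses are known at one loop \cite{GS,FM} and two loops \cite{BMPV}. Wang, Wang, Han and Han \cite{WWHH} embedded these models in gauged $B-L$, aiming at a residual $Z_2$ at one loop and $Z_3$ at two loops. In their scheme the three $\nu_R$ have equal charges, and one scalar both breaks $B-L$ and gives mass to the intermediate fermions, whose number is then fixed by the anomalies. Much of the later work \cite{Bonilla,Calle,Saad,Jana,Kang} uses the $\nu_R$ charges $(-4,-4,5)$ \cite{MS}. These cancel the anomalies by themselves, so the intermediate fermions can be vector-like or absent. A general framework for any loop order was described in Ref.~\cite{Bonilla}, and the two-loop topologies were classified in Ref.~\cite{Chulia}. For chiral intermediate fermions, the systematic results are computer scans over bounded charges, directed at one-loop models \cite{Wong,BCR}.

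The chiral scheme is thus much less developed. To our knowledge it has no realization beyond two loops. As we show below, the two-loop diagrams of Ref.~\cite{WWHH} give mass to only one neutrino, and the parity of its one-loop models is not enforced by the gauge symmetry. In this article we obtain three results within the same scheme. We determine exactly which $Z_N$ charges of the intermediate fermions can descend from $B-L$. We find one- and two-loop models with three massive neutrinos and an exact $Z_5$, the two-loop model being unique at its size. Finally we extend the construction to every loop order, and find that the anomalies select the residual group. The bare solutions of the $U(1)$ anomaly equations are known in general \cite{CDF1,AGT}, as are the six-fermion solutions for $U(1)^2$ \cite{CDF2}. What is new here is their link with the residual symmetry and with the loop order.

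The models are built in Sec.~II. Section~III treats the two-loop model as an example, and Sec.~IV contains our conclusions.

\section{Model Building}

\subsection{Residual Symmetry and Anomaly Cancellation}

Under $SU(2)_L\times U(1)_Y\times U(1)_{B-L}$, the fields common to all our models are
\begin{equation}
L\sim(2,-\tfrac12,-1),\quad \nu_{R1,2,3}\sim(1,0,-1+kq),\quad
\Phi\sim(2,\tfrac12,0),\quad \sigma\sim(1,0,q).
\end{equation}
We add Dirac singlets $F_a$, called messengers, whose masses come from $\sigma$ or $\sigma^*$:
\begin{equation}
Q(F_{aL})-Q(F_{aR})=\epsilon_a q,\qquad \epsilon_a=\pm1 .
\end{equation}
All charges are rational and $q\neq0$. Only $\Phi$ and $\sigma$ have vacuum expectation values (VEVs), and the other scalars are called inert. Every gauge-invariant renormalizable term is included in the Lagrangian. We always require
\begin{equation}\label{cond}
k\in\mathbb Z\setminus\{0\},\qquad 2/q\notin\mathbb Z .
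\end{equation}
The first condition allows $\bar L\tilde\Phi\nu_R\,\sigma^{*k}$ and forbids $\bar L\tilde\Phi\nu_R$. The second forbids Majorana neutrino masses to all orders, because they carry charge $\pm2$ modulo $q$ (see also Ref.~\cite{HSV}).

Not every residual transformation protects DM, since SM particles also carry $B-L$ \cite{Bonilla}. The relevant ones are
\begin{equation}
g_\theta=e^{2\pi i\theta(B-L)}\,R^{2\theta},\qquad 2\theta\in\mathbb Z,\quad \theta q\in\mathbb Z,
\end{equation}
where $R$ is the spatial rotation by $2\pi$. They act trivially on $\Phi$, $\sigma$ and all leptons including $\nu_R$, and on quarks they act as an element of the color center. A new field acquires the phase $e^{2\pi i\theta d}$, where $d=Q$ for a scalar and $d=Q+1$ for a fermion. We call $d$, taken modulo
\begin{equation}
\Lambda=2\mathbb Z+q\mathbb Z,
\end{equation}
the dark charge. The dark charges generate a cyclic group, the dark group. The lightest particle with $d\notin\Lambda$ is stable, even in the presence of nonrenormalizable operators. A neutral field with $d\in\Lambda$ can instead couple linearly to an operator made of SM fields and $\sigma$.

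Since the new fermions are singlets, only the gravitational and cubic $B-L$ anomalies need checking. Consider $g$ generations together with $n$ messengers. We take $g=3$ for a general model, and $g=1$ for one of three identical generations. The gravitational anomaly cancels if and only if
\begin{equation}\label{lin}
\sum_a\epsilon_a=gk .
\end{equation}
To treat the cubic anomaly, split the messengers into $g$ ordered groups, with the signs in each group adding up to $k$. Assign integers $u_a^L$ and $u_a^R=u_a^L-\epsilon_a$ as follows. The first member of a group has $u^L=k$, and each later member has $u^L$ equal to the preceding $u^R$. The last member then has $u^R=0$. Any charge assignment can be written as
\begin{equation}
Q(F_{aL})=-1+u_a^Lq+\delta_a,\qquad Q(F_{aR})=-1+u_a^Rq+\delta_a ,
\end{equation}
and $\delta_a$ is the dark charge of $F_a$. At $\delta_a=0$ the left- and right-handed charges, neutrinos included, form the same list, so there is no anomaly. A messenger with charges $V\pm\epsilon q/2$ contributes $\epsilon q(3V^2+q^2/4)$. Subtracting the case $\delta_a=0$, the cubic condition becomes
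\begin{equation}\label{cub}
\sum_a\epsilon_a\,\delta_a\,(\delta_a-2+\gamma_aq)=0,\qquad \gamma_a=u_a^L+u_a^R\ \text{ odd}.
\end{equation}
For integers $W_a$ define
\begin{equation}
G=\sum_a\epsilon_aW_a^2,\qquad \alpha=\sum_a\epsilon_aW_a,\qquad \beta=\sum_a\epsilon_a\gamma_aW_a .
\end{equation}
On the line $\delta_a=xW_a$ with $G\neq0$, Eq.~\eqref{cub} has the roots $x=0$ and
\begin{equation}\label{master}
x=\frac{2\alpha-q\beta}{G}.
\end{equation}
This step is an instance of the chord method \cite{CDF1,AGT}. We can now state which dark charges are possible.

\medskip\noindent\textbf{Result 1.} \emph{Fix $k\neq0$, signs $\epsilon_a$ obeying Eq.~\eqref{lin}, an integer $N\geq2$, and integers $U_a$ with $\gcd(U_1,\dots,U_n,N)=1$. There is an anomaly-free assignment obeying Eq.~\eqref{cond}, in which some $g_\theta$ multiplies each $F_a$ by $e^{2\pi iU_a/N}$, if and only if}
\begin{equation}\label{rule}
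\sum_a\epsilon_aU_a^2\equiv0\quad
\begin{cases}\text{mod } N, & N\text{ odd},\\ \text{mod } 2N, & N\text{ even}.\end{cases}
\end{equation}

\emph{Necessity.} By assumption $\theta\delta_a=W_a/N$ with integers $W_a\equiv U_a$ mod $N$. Multiplying Eq.~\eqref{cub} by $(\theta N)^2$ gives
\begin{equation}
G=N\sum_a\epsilon_aW_a\,(2\theta-\gamma_a\theta q),
\end{equation}
so $N$ divides $G$. If $N$ is even, then $G$ is even, and hence so is $\sum_aW_a$. Since each $\gamma_a$ is odd, the sum on the right is congruent modulo 2 to $(2\theta-\theta q)\sum_aW_a$, which is even. Thus $2N$ divides $G$. Replacing $W_a$ by $U_a$ does not change $G$ to the modulus in Eq.~\eqref{rule}.

\emph{Sufficiency.} Suppose that integers $W_a\equiv U_a$ mod $N$ can be chosen with $G\neq0$ and with $N$ dividing $G'$, where $\alpha/G=\alpha'/G'$ in lowest terms. Take $q=4|G|$ and $x$ from Eq.~\eqref{master}, so that $x\equiv2\alpha'/G'$ mod 2. If $w\alpha'\equiv1$ mod $N$, then $\theta=wG'/(2N)$ has the required action.

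To find such $W_a$, let $v_p$ be the $p$-adic valuation. It is enough to find, for each prime $p|N$, $p$-adic integers $W_a\equiv U_a$ mod $N$ with
\begin{equation}\label{local}
\alpha\neq0,\qquad v_p(G)\geq v_p(\alpha)+e,\qquad e=v_p(N).
\end{equation}
These conditions are open, so the Chinese remainder theorem gives ordinary integers satisfying all of them. Adding a multiple of a high power of $N$ to $W_1$ then ensures $G\neq0$.

If $p=2$ and $e=1$, Eq.~\eqref{rule} gives $4|G$, so $\alpha$ is even. Shifting $W_1$ by 2 if necessary makes $v_2(\alpha)=1$, and Eq.~\eqref{local} holds.

In all other cases, label the messengers so that $p\nmid U_1$. Equation~\eqref{rule} then requires $n\geq2$. For any choice of $W_2,\dots,W_n$, the number $Y=-\epsilon_1\sum_{a\geq2}\epsilon_aW_a^2$ equals $U_1^2$ modulo $p^e$, and modulo $2^{e+1}$ if $p=2$. By Hensel's lemma $Y=W_1^2$ for some $W_1\equiv U_1$ mod $p^e$, so $G=0$. If $\alpha$ also vanished, we would have $(\sum_{a\geq2}\epsilon_aW_a)^2-Y=0$. This polynomial in $W_2,\dots,W_n$ is not identically zero. For $n\geq3$ it has cross terms, and for $n=2$ it equals $2W_2^2$, because $k\neq0$ forces $\epsilon_1=\epsilon_2$. We may therefore choose $W_2,\dots,W_n$ with $\alpha\neq0$. \hfill$\square$

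\medskip
It is known that discrete anomaly conditions can restrict heavy fermions \cite{Ibanez}. Here all the light leptons are neutral under the dark group, and Eq.~\eqref{rule} involves the heavy fermions alone. It has the form of a level-matching condition \cite{Vafa} for their zero modes on a $B-L$ string \cite{Witten,BHW}, although the proof does not use this picture.

Now take three identical generations, so that $g=1$. One messenger per generation cannot satisfy Eq.~\eqref{rule}. With two, Eq.~\eqref{lin} gives $\epsilon_1=\epsilon_2$ and $|k|=2$. The sum $U_1^2+U_2^2$ is divisible by 4, or by a prime $p\equiv3$ mod 4, only if both $U_a$ are divisible by 2 or by $p$, respectively. Hence \emph{at least six messengers are needed if any of them is to carry dark charge. With six, every prime factor of $N$ is $1$ mod $4$, and both $U_a$ are prime to $N$.} In particular $Z_2$ and $Z_3$ are excluded at this size, and the smallest possibility is $Z_5$.

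\subsection{One-loop and Two-loop Scotogenic Models}

We first apply this to the models in Tables I and II of Ref.~\cite{WWHH}. In $A_1$, $A_4$ and $A_5$ one has $Q(F_L)=1$, so $L\Phi F_L$ is gauge invariant and the parity must be imposed separately. In $A_2$ each generation has two messengers with equal charges, and Eq.~\eqref{rule} has no solution. In $A_6$ the messenger has $d=18/13$, which lies in $\Lambda=\frac2{13}\mathbb Z$. The parity of these last two models is therefore at best accidental. The $Z_3$ charges of the two-loop models do obey Eq.~\eqref{rule}. Their mass matrix, however, has the form $y_1Ky_2$ with $K$ of size $1\times2$ or $2\times1$, so its rank is at most one.

The $Z_5$ option avoids both problems. Give each generation two messengers $S$ and $F$, and add an inert doublet $\eta$ and an inert singlet $\chi$. The two-loop model $C_2$ has the interactions
\begin{align}\label{L2}
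-\mathcal L\supset{}&y_1\bar L\tilde\eta F_R+h\,\bar F_LS_R\chi+y_2\bar S_L\nu_R\chi
+f_F\bar F_LF_R\sigma+f_S\bar S_LS_R\sigma\nonumber\\
&+\tfrac12\lambda\,(\Phi^\dagger\eta)\chi^{*2}+\text{h.c.}
\end{align}
The fermion line runs $\nu_R\to S\to F\to L$, and the three scalars it emits meet at the quartic vertex. This is topology T1-i of Ref.~\cite{Chulia}.

With $x=Q_\chi$, these terms give $k=2$, $(\delta_S,\delta_F)=(x,2x)$ and $(\gamma_S,\gamma_F)=(3,1)$. Equation~\eqref{lin} holds, and Eq.~\eqref{cub} becomes
\begin{equation}\label{two}
x\,(5x+5q-6)=0 .
\end{equation}
The root $x=0$ has no dark charge, so $x=6/5-q$. The resulting charges are shown in Table~\ref{T1}. For $q=3/4$, in units of $1/20$, the anomaly conditions of one generation read
\begin{equation}
-20+19+13=10+4-2,\qquad (-20)^3+19^3+13^3=10^3+4^3+(-2)^3 .
\end{equation}
If the denominator of $q$ is prime to 5, then $6/5$ has order five modulo $\Lambda$, and the dark group is $Z_5$. Together with Eq.~\eqref{cond}, this symmetry also excludes every bare fermion mass.

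\begin{table}[h]
\begin{tabular}{c|ccccccc|cc}
\hline\hline
 &$\nu_R$&$S_L$&$S_R$&$F_L$&$F_R$&$\chi$&$\sigma$&$\eta$ in $C_1$&$\eta$ in $C_2$\\
\hline
$B-L$&\ $2q-1$\ &\ $q+\frac15$\ &\ $\frac15$\ &\ $\frac75-q$\ &\ $\frac75-2q$\ &\ $\frac65-q$\ &\ $q$\ &$\frac65$&$\frac{12}5-2q$\\
$q=\frac34$&$\frac12$&$\frac{19}{20}$&$\frac15$&$\frac{13}{20}$&$-\frac1{10}$&$\frac9{20}$&$\frac34$&$\frac65$&$\frac9{10}$\\
$Z_5$&0&1&1&2&2&1&0&1&2\\
\hline\hline
\end{tabular}
\caption{Charges in the one-loop model $C_1$ and the two-loop model $C_2$. Each fermion comes in three copies. The denominator of $q$ is prime to 5, and $2/q\notin\mathbb Z$.}\label{T1}
\end{table}

The same fermions give a one-loop model $C_1$ if we set $Q_\eta=6/5$. The first and last terms of Eq.~\eqref{L2} are then replaced by $\bar L\tilde\eta S_R$ and $(\Phi^\dagger\eta)\chi^*\sigma^*$. These generate the usual one-loop mass \cite{GS,FM}, which has rank three for generic couplings because there are three copies of $S$.

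To count loops we use the following observation. Remove the open fermion line from a diagram for the neutrino mass. The remainder splits into connected pieces. \emph{A piece attached to the line by $m$ boson legs contributes at least $m-1$ loops, and no net conserved charge flows into it.}

In $C_2$, the $y_1$ vertex is the only link between SM leptons and singlet fermions. The line therefore has an odd number of $\eta$ legs, and so does some piece. A single $\eta$ leg has $Z_5$ charge $\pm2$, which one other leg of charge $0$ or $\pm1$ cannot cancel. That piece thus has at least three legs, and the mass vanishes below two loops. The two-loop term is evaluated in Sec.~III and has rank three for generic couplings.

Model $C_2$ has one inert scalar fewer than the two-loop models of Refs.~\cite{BMPV,WWHH}. Neither of its two can be dropped, since singlet messengers need a doublet to reach $L$ and a singlet to reach $\nu_R$. We now show that it has no competitor of the same size.

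\medskip\noindent\textbf{Result 2.} \emph{Consider an anomaly-free model obeying Eq.~\eqref{cond}, with three identical generations, at most six messengers, and inert scalars $\eta$ and $\chi$ only. Let $\eta$, $\chi$ and at least one messenger carry dark charge. If the neutrino mass is zero at one loop but is generated at a higher order, the model is $C_2$, up to conjugation of fields.}

\emph{Proof.} By Sec.~II\,A each generation has two messengers, both with nonzero dark charge. Conjugating $\sigma$ if necessary, $k=2$ and $\epsilon_a=1$.

The field $\nu_R$ must have a Yukawa coupling, and $L$ must couple to a singlet fermion. Otherwise a sign flip of $\nu_R$, or of $L$ and $e_R$, would be a symmetry forbidding the mass. By Eq.~\eqref{cond} and dark charge conservation, $\nu_R$ can couple only to a messenger and $\chi$ or $\chi^*$, and $L$ only to a messenger and $\eta$. The dark group $Z_N$ therefore acts faithfully on the messengers, and all prime factors of $N$ are 1 mod 4. Name the fields so that the coupling of $\nu_R$ is $\bar S_L\nu_R\chi$. Normalizing $U_S=U_\chi=1$, Eq.~\eqref{rule} gives $U_F^2\equiv-1$ mod $N$.

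The potential must contain a term odd in $\eta$, since otherwise a sign flip of $L$, $e_R$ and $\eta$ would forbid the mass. The only candidates with zero dark charge are $(\Phi^\dagger\eta)\chi^{\pm1}\sigma^j$ with $|j|\leq1$, and $(\Phi^\dagger\eta)\chi^{\pm2}$, where negative powers denote conjugates. So $U_\eta=\pm1$ or $\pm2$, and there are two cases.

(a) If $U_\eta=\pm1$, then $L$ couples to $\Psi=S$.

(b) If $U_\eta=\pm2$, then $L$ couples to $\Psi=F$. Now $4\equiv-1$ mod $N$, so $N=5$, and we may take $U_F=2$. A coupling between $S$ and $F$ must exist, since otherwise a sign flip of $L$, $e_R$ and $F$ would forbid the mass. The $Z_5$ allows only $\bar F_LS_R\chi$ and $\bar F_RS_L\chi$.

In both cases $Q(\Psi)\equiv-1+U_\Psi x$ mod $q$, where $U_\Psi=1$ or $2$ and $x=Q_\chi$. Suppose that the coupling of $L$ is $\bar L\tilde\eta\,\Psi_L^c$. Then $Q_\eta\equiv2-U_\Psi x$ mod $q$, and the scalar vertex contains $(\Phi^\dagger\eta)\chi^{U_\Psi}$. This gives $2\equiv0$ mod $q$, contrary to Eq.~\eqref{cond}. The coupling is therefore $\bar L\tilde\eta\,\Psi_R$, and the scalar vertex contains $(\Phi^\dagger\eta)\chi^{*U_\Psi}$.

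In case (a) these vertices close the one-loop diagram, which is excluded by assumption. In case (b) they give $Q(F_R)=-1+2x$. The term $\bar F_RS_L\chi$ would instead require $Q(F_R)=-1+2q+2x$, so the link must be $\bar F_LS_R\chi$. We have recovered Eq.~\eqref{L2}, and Eq.~\eqref{two} fixes the charges. \hfill$\square$

\subsection{$\ell$-loop Scotogenic Models}

We now lengthen the fermion line to
\begin{equation}\label{chain}
\nu_R\equiv F^{(0)}_R\ \xrightarrow{\ \chi\ }\ F^{(1)}\ \xrightarrow{\ \chi\ }\ F^{(2)}\ \xrightarrow{\ \chi\ }\ \cdots\ \xrightarrow{\ \chi\ }\ F^{(\ell)}\ \xrightarrow{\ \eta\ }\ L ,
\end{equation}
with $\ell$ messengers in each generation. The inert scalars are a doublet $\eta$ and singlets $\chi_j$ for odd $j\leq\ell$, where $\chi_1=\chi$. Model $C_\ell$, for $\ell\geq2$, contains
\begin{align}\label{Ll}
-\mathcal L\supset{}&y_1\bar L\tilde\eta F_R^{(\ell)}
+\sum_{a=1}^{\ell}\Big(f_a\bar F_L^{(a)}F_R^{(a)}\sigma+h_a\bar F_L^{(a)}F_R^{(a-1)}\chi\Big)\nonumber\\
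&+\sum_j\kappa_j\,\chi_{j+2}^*\chi_j\chi^2+\lambda\,(\Phi^\dagger\eta)\,\mathcal O^*+\text{h.c.},
\end{align}
where $\mathcal O=\chi_\ell$ for odd $\ell$ and $\mathcal O=\chi_{\ell-1}\chi$ for even $\ell$. These terms fix
\begin{equation}
Q(F_R^{(a)})=-1+(\ell-a)q+ax,\qquad Q(\chi_j)=jx,\qquad Q_\eta=\ell x .
\end{equation}
Thus $k=\ell$, and Eq.~\eqref{lin} holds in each generation. In Eq.~\eqref{master} we have $W_a=a$ and $\gamma_a=2\ell+1-2a$, so that
\begin{equation}
\alpha=\tfrac12\ell(\ell+1),\qquad G=\beta=\tfrac16\ell(\ell+1)(2\ell+1).
\end{equation}
The equality $G=\beta$ makes the nontrivial root very simple:
\begin{equation}\label{sum}
Q_\sigma+Q_\chi=b,\qquad b\equiv\frac{6}{2\ell+1}.
\end{equation}
For $\ell=1$ this reproduces model $A_1$ of Ref.~\cite{WWHH}. There $b=2\in\Lambda$, which explains why that model has no dark group. The situation changes for all larger $\ell$.

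\medskip\noindent\textbf{Result 3.} \emph{Let $\ell\geq2$ and}
\begin{equation}
N=\frac{2\ell+1}{\gcd(3,2\ell+1)} .
\end{equation}
\emph{Let $q$ have denominator prime to $N$, obey $2/q\notin\mathbb Z$, and lie outside a finite set depending on $\ell$. One may take $q=3/P$ for any prime $P>4\ell$. Then the anomaly-free model $C_\ell$, with all gauge-invariant renormalizable terms included, has the following properties.}
\begin{enumerate}
\item[(i)] \emph{Its dark group is exactly $Z_N$.}
\item[(ii)] \emph{No fermion has a gauge-invariant mass.}
\item[(iii)] \emph{The neutrino mass vanishes below $\ell$ loops.}
\item[(iv)] \emph{At $\ell$ loops it is finite, and has rank three for generic couplings.}
\end{enumerate}

\emph{Proof of (i).} By Eq.~\eqref{sum}, the dark charges of $F^{(a)}$, $\chi_j$ and $\eta$ are $ab$, $jb$ and $\ell b$. Write $q/2=s/t$ in lowest terms, so that $\Lambda=(2/t)\mathbb Z$. We have $b=2c/N$ with $c\in\{1,3\}$ prime to $N$. The order of $b$ modulo $\Lambda$ is therefore $N/\gcd(N,t)=N$.

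\emph{Proof of (ii).} We list all the allowed fermion couplings. Decompose the gauge charge as $Q=B-\mathsf L+b\,\mathsf D+q\,\mathsf X$. Here $\mathsf L=1$ for the leptons, $\nu_R$ and the messengers, and
\begin{equation}
\begin{array}{c|ccccc}
 &\ F_L^{(a)}\ &\ F_R^{(a)}\ &\ \sigma\ &\ \chi_j\ &\ \eta\ \\ \hline
\mathsf D&a&a&0&j&\ell\\
\mathsf X&\ \ell-2a+1\ &\ \ell-2a\ &1&-j&-\ell
\end{array}
\end{equation}
The SM fields have $\mathsf D=\mathsf X=0$, and no renormalizable term violates $B$. There are finitely many renormalizable monomials. Each one with $\Delta\mathsf X\neq0$ is gauge invariant for only one value of $q$, and these values form the excluded set. The value $q=3/P$ is not among them, since $|\Delta\mathsf X|\leq4\ell<P$ while $(2\ell+1)(b\Delta\mathsf D-\Delta\mathsf L)$ is an integer. Every allowed term thus has $\Delta\mathsf X=0$ and $b\Delta\mathsf D=\Delta\mathsf L$.

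A term with $\Delta\mathsf L=\pm2$ contains $F_L^{(a)}F_L^{(a')}$, $F_R^{(a)}F_R^{(a')}$ or $LF_L^{(a)}$. The first two have even $\mathsf X$, while every singlet scalar has odd $\mathsf X$, so they could occur only as bare masses. Also $L\eta F_L^{(a)}$ has odd $\mathsf X$. The remaining candidates require
\begin{align}
F_L^{(a)}F_L^{(a')}:&\quad a+a'=\ell+1,\quad (\ell+1)b=2,\nonumber\\
F_R^{(a)}F_R^{(a')}:&\quad a+a'=\ell,\quad \ell b=2,\\
L\Phi F_L^{(a)}:&\quad 2a=\ell+1,\quad ab=2.\nonumber
\end{align}
The first is impossible, and the other two need $\ell=1$. So $\mathsf L$, $\mathsf D$ and $\mathsf X$ are separately conserved by the Lagrangian. In particular, no inert scalar has a tadpole.

Next, $\bar F_L^{(a)}F_R^{(a')}$ must be multiplied by a scalar with $2\mathsf D+\mathsf X=1$. This quantity equals $\pm1$ for $\sigma^{\pm1}$ and $\pm j$ for $\chi_j^{\pm1}$, and it is zero for a bare mass. Only $\sigma$ and $\chi$ qualify. Similarly $\bar LF_R^{(a)}$ needs a doublet, and conservation of $\mathsf D+\mathsf X$ and of $\mathsf D$ selects $a=\ell$ and $\tilde\eta$. Conservation of $\mathsf D$ also excludes couplings of $\eta$ to two SM fermions. The new Yukawa couplings are therefore exactly those in Eq.~\eqref{Ll}, and (ii) follows.

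\emph{Proof of (iii).} The VEVs preserve $\mathsf D$. The open fermion line crosses the last link of Eq.~\eqref{chain} once more in the forward than in the backward direction. Some piece of the diagram therefore receives a nonzero net number of $\eta$ legs, which carry $\mathsf D=\ell$ each. The only other legs that carry $\mathsf D$ are $\chi$ legs, with one unit each. That piece has at least $\ell+1$ legs, and contributes at least $\ell$ loops.

\emph{Proof of (iv).} Counterterms have the form of allowed vertices, so the bound in (iii) applies to diagrams containing them as well. No such diagram contributes at order $\ell$, and the result at this order is finite.

In an $\ell$-loop diagram the piece found above must be a tree with one $\eta$ leg and $\ell$ legs $\chi$, and the line crosses each link once. Take the Yukawa matrices diagonal, work to first order in $\langle\Phi\rangle$, and select the coefficient of $\lambda\,y_1\prod_a h_a\prod_j\kappa_j$. Such diagrams exist by Eq.~\eqref{Ll}. Chirality reduces each fermion propagator to $M_a/(p^2+M_a^2)$ in Euclidean space, and each scalar propagator is $1/(p^2+m^2)$. All these diagrams have the same vertices and the same number of propagators, so their integrands have one sign and cannot cancel. The coefficient is thus nonzero in each generation. Hence $\det m_\nu$ does not vanish identically in the couplings. \hfill$\square$

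\medskip
The first members of the family are listed in Table~\ref{T2}. The scalar potential contains no term of the type $\chi^N\sigma$: the order of the group comes entirely from Eq.~\eqref{sum}. The charge $\mathsf D$ is an accidental symmetry that higher-dimensional operators may violate, but its $Z_N$ subgroup is exact. When $3$ divides $2\ell+1$, some of the new fields are $Z_N$ neutral, while $\chi$ is always charged.

\begin{table}[h]
\begin{tabular}{l|cccccc}
\hline\hline
Loop order $\ell$&\ 2\ &\ 3\ &\ 4\ &\ 5\ &\ 6\ &\ 7\ \\
\hline
Messengers&6&9&12&15&18&21\\
Inert singlets&1&2&2&3&3&4\\
$Q_\sigma+Q_\chi$&$\frac65$&$\frac67$&$\frac23$&$\frac6{11}$&$\frac6{13}$&$\frac25$\\
Dark group&$Z_5$&$Z_7$&$Z_3$&$Z_{11}$&$Z_{13}$&$Z_5$\\
\hline\hline
\end{tabular}
\caption{The models $C_\ell$. Each also contains one inert doublet.}\label{T2}
\end{table}

\section{Phenomenology: The Two-loop Model}

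We illustrate the construction with $C_2$ at $q=3/4$. The estimates below are analytic and do not amount to a fit.

We begin with the neutrino mass. To first order in $v=246$~GeV, and up to an overall phase, Eq.~\eqref{L2} gives
\begin{equation}\label{mass}
m_\nu^{ij}=\frac{\lambda v}{\sqrt2}\sum_{r,s}y_1^{ir}M_{Fr}\,h^{rs}M_{Ss}\,y_2^{sj}\,J_{rs},
\end{equation}
with the convergent Euclidean integral
\begin{equation}
J_{rs}=\int\!\frac{d^4p\,d^4p'}{(2\pi)^8}\,
\frac{1}{(p^2+M_{Fr}^2)(p^2+M_\eta^2)(p'^2+M_{Ss}^2)(p'^2+M_\chi^2)[(p-p')^2+M_\chi^2]} .
\end{equation}
The two contractions of the $\chi$ legs cancel the factor $1/2$ in Eq.~\eqref{L2}. If the copies of $F$ are degenerate, and likewise those of $S$, then $m_\nu\propto y_1hy_2$. Any mass spectrum and mixing matrix can then be reproduced. For a common mass $M$, the equal-mass vacuum integral \cite{DT} gives
\begin{equation}
(16\pi^2)^2M^2J=\frac{4\,\mathrm{Cl}_2(\pi/3)}{3\sqrt3}\simeq0.78,
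\qquad
m_\nu\simeq0.05~\text{eV}\times\frac{\lambda\,y_1hy_2}{10^{-8}} .
\end{equation}
Four couplings of order $10^{-2}$ therefore give the atmospheric scale, independently of $M$.

Lepton flavor violation arises at one loop from $y_1$. The standard result \cite{TV} is
\begin{equation}
\mathrm{BR}(\mu\to e\gamma)=\frac{3\alpha_{\rm em}}{64\pi G_F^2M_{\eta^\pm}^4}
\Big|\sum_r y_1^{\mu r}y_1^{er*}\,F_2\big(M_{Fr}^2/M_{\eta^\pm}^2\big)\Big|^2,
\end{equation}
where the loop function obeys $0<F_2\leq1/6$. For $|y_1^{ir}|\leq10^{-2}$ and $M_{\eta^\pm}=1$~TeV, the branching ratio is at most about $2\times10^{-15}$. This is well below the limit of $1.5\times10^{-13}$ \cite{MEG}.

Turning to DM, suppose that $\chi$ is the lightest $Z_5$-charged particle. It is then absolutely stable, and the $Z_5$ prevents it from mixing with $\eta^0$. The lightest state of charge $\pm2$ is also stable if its mass is below $2M_\chi$, as in other $Z_5$ models \cite{Z5}. Exchange of the $Z'$ contributes to scattering on nucleons, with \cite{HW}
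\begin{equation}
\sigma_{\rm SI}=\frac{\mu_N^2\,g_{BL}^4\,Q_\chi^2}{\pi M_{Z'}^4},
\end{equation}
where $\mu_N$ is the reduced mass and the scalar portals are neglected.

Finally, the $Z'$ decays to light fermions in the ratios
\begin{equation}
\Gamma_{\rm quarks}:\Gamma_{e+\mu+\tau}:\Gamma_{\nu}=4:6:3\,(1+Q_{\nu_R}^2),
\end{equation}
which is $16:24:15$ at $q=3/4$. The invisible width and the DM coupling are not independent. Eliminating $q$ from Eq.~\eqref{sum} gives, at any loop order,
\begin{equation}
Q_\chi+\frac{Q_{\nu_R}+1}{\ell}=\frac{6}{2\ell+1},
\end{equation}
or $10Q_\chi+5Q_{\nu_R}=7$ for $\ell=2$. The relic abundance, the contribution of $\nu_R$ to $N_{\rm eff}$, and leptogenesis require numerical work that is not attempted here.

\section{Conclusion}

We have constructed $B-L$ scotogenic Dirac models with chiral messengers at every loop order. One scalar breaks the gauge symmetry and gives mass to all the messengers. The residual symmetry forbids Majorana masses and stabilizes DM exactly, and all three neutrinos are massive. For $\ell\geq2$ the anomalies impose $Q_\sigma+Q_\chi=6/(2\ell+1)$, which leads to $Z_5$ at two loops, $Z_7$ at three loops, and in general to $Z_{(2\ell+1)/\gcd(3,2\ell+1)}$.

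The congruence in Eq.~\eqref{rule} decides which messenger charges can be gauged in this scheme, with no bound on the number of fields or the size of the charges. For three identical generations of singlet messengers it shows that six is the minimum. The models $C_1$ and $C_2$ attain this minimum, and $C_2$ is the unique two-loop model that does so with one inert doublet and one inert singlet. We do not claim that $C_\ell$ is minimal for $\ell\geq3$, and models with non-identical generations may be smaller.

\end{document}
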